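\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\law}{\operatorname{law}}

\begin{document}
\sloppy
\title{On the Throughput of Multicast Networks\\ over Small Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many multicast networks are known to have no network coding solution over a small alphabet. This paper asks how much throughput a small alphabet can cost. Relays may apply any nonlinear, time-varying operation to one symbol per edge, and the source and receivers may use any outer code. For networks with at most $d$ coding nodes on each path and a prime power $q$, we prove that the worst-case fraction of capacity achievable over an alphabet of size $q$ lies between $(1-1/q)^d$ and $H_q\bigl((1-1/q)^{\lfloor d/2\rfloor+1}\bigr)$, where $H_q$ is the $q$-ary entropy function. Hence no finite alphabet guarantees a positive fraction of the multicast capacity. Moreover, for every target fraction, the alphabet used by random scalar linear coding is optimal in the worst case within a factor $2+o(1)$, even against vector and nonlinear codes. In terms of the number $N$ of receivers, every fixed alphabet can be limited to a fraction $O(\log N/\sqrt N)$. On individual networks, vector codes can still be far better than scalar ones. We construct networks on which binary vector linear codes of dimension two achieve half of the capacity, while scalar linear codes over all fields of size at most $q$ achieve a fraction $O(q^{3/2}\log N/\sqrt N)$.
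\end{abstract}

\begin{IEEEkeywords}
Multicast networks, alphabet size, throughput, vector network coding, random linear network coding.
\end{IEEEkeywords}

\section{Introduction}

Network coding lets a source multicast at the min-cut rate $\omega$ \cite{ACLY}. Scalar linear network coding (LNC) is enough for this purpose \cite{LYC,KM}, over any field with at least as many elements as the number $N$ of receivers \cite{Jaggi}. In vector LNC an edge carries $L$ symbols of a base field $\GF(p)$, so that the alphabet has size $p^L$. In either case the alphabet size governs the delay and the work at every relay, and one wants it small.

Some networks need an alphabet of size $\Omega(\sqrt N)$ for a solution \cite{LL,FRT}, and this order suffices when $\omega=2$ \cite{FS}. Ebrahimi and Fragouli \cite{EF} conjectured that vector LNC can solve a multicast network that scalar LNC cannot solve over any alphabet of the same or smaller size. Sun, Yang, Long, Yin and Li \cite{Sun} proved the conjecture. Much larger gaps in alphabet size were then found on generalized combination networks \cite{EW,Liu}, and the comparison has recently been carried over to network MDS codes \cite{ZF}.

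These results concern exact solvability. They do not say that a small alphabet loses much, and on the networks involved it does not. Those networks have a bounded number of coding nodes on each path, so scalar codes over $\GF(q)$, combined with an outer code, achieve a fraction $1-O(1/q)$ of the capacity (Proposition~\ref{prop:random} below). This leaves a basic question:
\begin{itemize}
\item Does some fixed alphabet achieve most of the capacity of every multicast network, or at least a fixed positive fraction of it, perhaps with the help of vector or nonlinear operations?
\end{itemize}

We study the question in a model that restricts only the relays. In each use of the network, a relay applies arbitrary functions to the symbols received in that use. The functions may change from one use to the next, and the terminals may code over arbitrarily many uses.

The closest earlier work is that of Chekuri, Fragouli and Soljanin \cite{CFS}, who combined time sharing with outer codes to study average throughput. They showed that routing loses a factor of order $\sqrt N$ on the networks of Zosin and Khuller \cite{ZK}, but that binary coding recovers this factor. Niesen, Fragouli and Tuninetti \cite{NFT} studied relays of bounded block length on lines of \emph{noisy} channels, where the loss is caused by noise. For noiseless networks, worst-case bounds are known for \emph{random} linear codes \cite{Ho,GF}, but they do not limit a code designed for the network.

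The first part of this paper answers the question in the negative and measures the loss in terms of the \emph{depth} $d$, the largest number of coding nodes on a path. Let $\rho(q,d)$ be the worst-case fraction of capacity achievable at depth $d$ over an alphabet of size $q$. For prime powers $q$, Theorem~\ref{thm:depth} states that
\[
(1-1/q)^d\;\le\;\rho(q,d)\;\le\;H_q\bigl((1-1/q)^{\lfloor d/2\rfloor+1}\bigr).
\]
The left side is the classical guarantee of random scalar LNC. The right side is new, and it applies to all codes. It has two consequences.
\begin{itemize}
\item For every finite alphabet there are networks on which every code over that alphabet achieves an arbitrarily small fraction of the capacity.
\item To guarantee a fixed fraction $\rho_0$ at depth $d$, an alphabet of size $(1+o(1))d/\ln(1/\rho_0)$ suffices for random scalar LNC, and half of this size is necessary for any kind of code. In particular, binary vector LNC needs dimension $\log_2 d-O(1)$.
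\end{itemize}

The second part measures the loss in terms of the number of receivers, and compares scalar and vector LNC on a single network.
\begin{itemize}
\item Every fixed alphabet can be limited to a fraction $O(\log N/\sqrt N)$ of the capacity (Theorem~\ref{thm:receivers}). Up to the logarithm, this is the loss that \cite{CFS} exhibits for routing.
\item Vector LNC over an alphabet of size four can have $\Omega(\sqrt N/\log N)$ times the throughput of scalar LNC over all fields up to any fixed size. Also, vector LNC over an alphabet of size $2^{O(\sqrt{\log N})}$ can come close to capacity on a network where scalar LNC over all fields of size up to $N^{1/4}$ achieves a vanishing fraction (Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}).
\end{itemize}

The main new tool is a two-layer graph that erases a change of one input symbol with probability about $1/q$, whatever code is used. Its analysis borrows the correlation rounding argument of \cite{BRS,RT}. The outer shell of our networks is adapted from \cite{ZK}, and the lattice of Section IV follows the idea behind the unique-path graphs of \cite{RS,Hesse}.

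Section II fixes the model and recalls the guarantee of random linear coding. Section III gives a general construction and proves the bound in terms of depth. Section IV proves the bounds in terms of the number of receivers, and Section V is a summary. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}

\subsection{Mathematical Model}

A \emph{multicast network} $\cN$ is a finite directed acyclic multigraph with edges of unit capacity, a source $s$ without incoming edges, and $N$ receivers without outgoing edges. As in \cite{Sun}, the source has $\omega$ outgoing edges and the maximum flow to each receiver is $\omega$. A \emph{coding node} is a node, other than a receiver, with at least two incoming edges. The \emph{depth} is the largest number of coding nodes on a directed path. We write $[n]=\{1,\dots,n\}$. Entropies are in bits, and $\log$ is to base two.

A \emph{code} over a finite alphabet $A$, $|A|\ge2$, assigns to each outgoing edge of each node $v\ne s$ a function from the symbols on the incoming edges of $v$ to $A$. It thus maps the vector $X\in A^\omega$ sent by the source to a vector $Y_t$ at each receiver $t$. The code is \emph{scalar linear} if $A$ is a field and the functions are linear. It is \emph{vector linear of dimension $L$} if $A=\GF(p)^L$ and the functions are $\GF(p)$-linear. Relays that process blocks of $L$ symbols from $A$ in any manner are described by a code over $A^L$.

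Let $\cC$ be a class of codes over $A$. A transmission scheme encodes a uniformly distributed message into $n$ source vectors and sends them with $n$ codes from $\cC$, not necessarily equal. Each receiver then decodes from its $n$ received vectors. The rate is $\frac1n\log_{|A|}$ of the number of messages. The \emph{throughput} $R(\cN,\cC)$ is the supremum of the rates achievable with error probability tending to zero at all receivers.

We write $R_q(\cN)$ when $\cC$ consists of all codes over an alphabet of size $q$, and $R_q^{\rm sc}(\cN)$ when it consists of the scalar linear codes over $\GF(q)$. These numbers are at most $\omega$, with equality for prime powers $q\ge N$ \cite{Jaggi}. By Fano's inequality and subadditivity of entropy, averaged over the receivers,
\begin{equation}\label{eq:fano}
R(\cN,\cC)\le\sup\ \frac1N\sum_t\frac{H(Y_t)}{\log|A|},
\end{equation}
where the supremum is over all codes in $\cC$ and all distributions of $X$. The source symbols may be correlated in any way.

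Our constructions are described by \emph{unit nodes} and \emph{links}. A unit node stands for two nodes joined by one edge. Incoming links end at the first node, and outgoing links start at the second. A unit node therefore carries one symbol. Functions applied on its incoming links can be absorbed into its own, so this symbol is a function of the symbols of its in-neighbours. Nodes that cannot be reached from the source carry constants, and may be deleted.

\subsection{Random Linear Coding}

The following guarantee is the usual path-by-path analysis of random LNC (see \cite{Jaggi,Ho,GF}), combined with an outer code as in \cite{CFS}.

\begin{proposition}\label{prop:random}
If $\cN$ has depth at most $d$ and $q$ is a prime power, then $R_q^{\rm sc}(\cN)\ge(1-1/q)^d\omega$.
\end{proposition}

\begin{proof}
Choose all coefficients at coding nodes independently and uniformly in $\GF(q)$, and let the other relays forward. Fix $\omega$ edge-disjoint paths to a receiver, and call them alive. Process the edges in topological order, keeping the global encoding kernels on the current edges of the live paths linearly independent. When a live path crosses a coding node, its new kernel is uniform in a space that contains its old kernel. So the new kernel lies in the span of the other live kernels with conditional probability at most $1/q$, and in that case we discard the path. The expected rank at the receiver is thus at least $(1-1/q)^d\omega$.

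Now cycle through all choices of coefficients. After $n$ uses forming complete cycles, every receiver sees a linear map of rank at least $h=n(1-1/q)^d\omega$. Compose these maps with a uniformly random linear encoder on a message space of dimension $\lfloor h-\log_qN\rfloor-1$. By the union bound, all $N$ compositions are injective with positive probability. Let $n\to\infty$.
\end{proof}

We use the $q$-ary entropy function
\[
H_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x).
\]
It is concave and increases from $0$ to $1$ on $[0,1-1/q]$. It also satisfies
\begin{equation}\label{eq:Hq}
H_q(x)\le x+\frac{H_2(x)}{\log q}\le x\log\frac{2e}{x}.
\end{equation}

\section{Multicast Networks on Which Every Small Alphabet Fails}

We first reduce the problem to the design of a graph in which an input rarely affects its output once the other inputs are known. We then build a stage that erases such an effect with probability about $1/q$, and connect many stages in series.

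\subsection{A General Construction Method}

A \emph{block} $\cB$ is an acyclic graph of unit nodes together with the following data.
\begin{itemize}
\item A set $J$ of \emph{inputs}, which have no incoming links. It is partitioned into $\kappa\ge2$ \emph{classes} $J_1,\dots,J_\kappa$ of a common size $a$.
\item A finite set $\Theta$ of \emph{labels} and, for each $(j,\theta)\in J\times\Theta$, an \emph{output} node $z(j,\theta)$. This node can be reached from $j$, and from no other input in the class of $j$.
\end{itemize}
Given a code on $\cB$ and a random input $X\in A^J$, let $Z_{j,\theta}(X)$ be the symbol at $z(j,\theta)$. Let $X_{-j}$ be the part of $X$ outside the class of $j$. Define
\[
\lambda(\cB,\cC)=\sup\ \frac1{|J||\Theta|}\sum_{j,\theta}\frac{H(Z_{j,\theta}(X)\mid X_{-j})}{\log|A|},
\]
where the supremum is over codes in $\cC$ and distributions of $X$.

\begin{algorithm}\label{alg}
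Given a block $\cB$ and an integer $M\ge\kappa$, construct a network $\cN$ as follows.
\begin{itemize}
\item For every $(\kappa-1)$-subset $G$ of $[M]$, create a \emph{group} of $a$ unit nodes, each fed by one edge from $s$.
\item For every $\kappa$-subset $B=\{b_1<\dots<b_\kappa\}$ of $[M]$, create a copy $\cB_B$ of $\cB$. For each $c\in[\kappa]$, identify its inputs of class $c$ with the nodes of the group $B\setminus\{b_c\}$.
\item For every $(b,\theta)\in[M]\times\Theta$, create a receiver. Link to it all nodes of the groups $G$ with $b\in G$. For every $B$ and $c$ with $b_c=b$, also link to it the outputs $z(j,\theta)$, $j\in J_c$, of $\cB_B$.\hfill$\blacksquare$
\end{itemize}
\end{algorithm}

\begin{lemma}\label{lem:shell}
Algorithm~\ref{alg} gives a multicast network with $M|\Theta|$ receivers and $\omega=a\binom M{\kappa-1}$, whose depth is at most that of $\cB$. If $\cC$ is the class of all codes over $A$, or of all scalar linear codes over $A$, then
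\[
R(\cN,\cC)\le\Bigl(\frac{\kappa-1}M+\lambda(\cB,\cC)\Bigr)\omega .
\]
\end{lemma}

\begin{proof}
Consider the receiver $(b,\theta)$. A group containing $b$ is linked to it directly. A group $G$ not containing $b$ reaches it through the copy $\cB_{G\cup\{b\}}$. Paths from distinct inputs of one class to their outputs are node-disjoint, since otherwise one input would reach the output of another. So the maximum flow is $\omega$. The depth statement is clear.

The groups containing $b$ make up a fraction $(\kappa-1)/M$ of all groups. In any copy $\cB_B$ with $b_c=b$, every class other than $J_c$ is such a group. Condition on the symbols of these groups and use subadditivity. With $X^B$ denoting the input of $\cB_B$, and $Z^B$ its outputs, we get
\[
H(Y_{(b,\theta)})\le\frac{\kappa-1}M\,\omega\log|A|+\sum_{(B,c):\,b_c=b}\ \sum_{j\in J_c}H(Z^B_{j,\theta}\mid X^B_{-j}).
\]
The average of the double sum over $(b,\theta)$ is at most
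\[
\frac1M\binom M\kappa\kappa a\,\lambda(\cB,\cC)\log|A|
=a\binom{M-1}{\kappa-1}\lambda(\cB,\cC)\log|A|.
\]
Since $a\binom{M-1}{\kappa-1}\le\omega$, the lemma follows from \eqref{eq:fano}.
\end{proof}

We bound $\lambda$ by \emph{resampling}. Choose $(j,\theta)$ uniformly and independently of $X$. Given $j$ and $X_{-j}$, let $X'$ be a conditionally independent copy of $X$. Put
\[
\psi=\Pr\bigl[Z_{j,\theta}(X)\ne Z_{j,\theta}(X')\bigr].
\]
For fixed $(j,\theta)$, abbreviate the two outputs to $Z$ and $Z'$. Then $H(Z\mid X_{-j})=H(Z\mid X_{-j},Z')\le H(Z\mid Z')$. Fano's inequality and concavity give
\begin{equation}\label{eq:resample}
\frac1{|J||\Theta|}\sum_{j,\theta}\frac{H(Z_{j,\theta}(X)\mid X_{-j})}{\log|A|}\le H_{|A|}(\psi).
\end{equation}

\subsection{A Stage That Erases Changes}

A \emph{perturbation} on a set $J$ of inputs is a random triple $(j,U,U')$, with $U,U'\in A^J$, such that
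\begin{itemize}
\item $U$ and $U'$ agree outside the coordinate $j$;
\item $j$ is uniform on $J$, is independent of $U$, and is independent of $U'$.
\end{itemize}
We do not require $j$ to be independent of the pair $(U,U')$. When all classes are singletons, resampling produces a perturbation, because $X'$ has the same law as $X$ for each value of $j$.

Let $k\ge1$, let $n$ be even, and let $\cS$ be the family of subsets of $[n]$ of size $n/2$. The \emph{stage} with parameters $(k,n)$ has three layers of unit nodes.
\begin{itemize}
\item There is an input for each $S\in\cS$.
\item There is a middle node for each $i\in[n]$, with a link from every input $S$ that contains $i$.
\item There is an output for each $\tau\in[n]^k$, with links from the middle nodes $\tau_1,\dots,\tau_k$.
\end{itemize}
A label $\theta$ consists of integers $0\le\alpha<\beta\le k$ and $r_1,\dots,r_k\in[n/2]$. Denote the set of labels by $\Theta_0$. Given $S$ and $\theta$, define the output $\tau(S,\theta)$ as follows. Its $l$th entry is the $r_l$th smallest element of $S$ if $\alpha<l\le\beta$, and the $r_l$th smallest element of $[n]\setminus S$ otherwise. Thus the input $S$ reaches this output through an interval of its $k$ incoming links.

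\begin{lemma}\label{lem:stage}
For every $q\ge2$ and $\epsilon>0$ there is a stage with the following property. Take any code over an alphabet of size $q$, any perturbation $(S,W,W')$ of the inputs, and an independent uniform $\theta\in\Theta_0$. Then the output $\tau(S,\theta)$ carries different symbols under $W$ and $W'$ with probability at most
\[
(1-1/q)\Pr[W\ne W']+\epsilon .
\]
\end{lemma}

The proof is in Appendix A. Its idea is already visible for a scalar linear code in which all middle nodes add their inputs. A change at $S$ then moves the output by a multiple of the sum of its coefficients over the interval $(\alpha,\beta]$. This is a difference of two out of $k+1$ partial sums, so it vanishes for about $1/q$ of the intervals or more. For a general code, the partial sums are replaced by $k+1$ hybrids of the old and new symbols at the middle nodes.

\subsection{Networks of Prescribed Depth}

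\begin{lemma}\label{lem:tree}
For all $q\ge2$, $r\ge1$ and $\epsilon>0$ there is a block of depth at most $2r$, with singleton classes, that has the following property. For every code over an alphabet of size $q$, every perturbation $(j,U,U')$ and an independent uniform label $\theta$,
\[
\Pr\bigl[Z_{j,\theta}(U)\ne Z_{j,\theta}(U')\bigr]\le(1-1/q)^r\Pr[U\ne U']+\epsilon .
\]
\end{lemma}

\begin{proof}
Take the stage of Lemma~\ref{lem:stage} with error $\epsilon/r$. For $0\le\ell\le r$, create unit nodes
\[
u(\tau^1,\dots,\tau^\ell;S_{\ell+1},\dots,S_r),\qquad \tau^i\in[n]^k,\quad S_i\in\cS .
\]
For every $\ell\in[r]$ and every choice of $(\tau^{<\ell};S_{>\ell})$, insert a copy of the stage. Its inputs are the nodes $u(\tau^{<\ell};S,S_{>\ell})$, $S\in\cS$, and its outputs are the nodes $u(\tau^{<\ell},\tau;S_{>\ell})$, $\tau\in[n]^k$. The inputs of the block are the nodes with $\ell=0$, so $J=\cS^r$. Let $\Theta=\Theta_0^r$. For $j=(S_1,\dots,S_r)$ and $\theta=(\theta_1,\dots,\theta_r)$, put $\tau^\ell=\tau(S_\ell,\theta_\ell)$ and $z(j,\theta)=u(\tau^1,\dots,\tau^r)$. This is a block of depth at most $2r$.

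Now let $j$ and $\theta$ be random as in the statement. Let $\psi_\ell$ be the probability that $u(\tau^{\le\ell};S_{>\ell})$ carries different symbols under $U$ and $U'$. For $\ell\ge1$, let $C=(\tau^{<\ell};S_{>\ell})$ be the copy of the stage used at level $\ell$, and let $W,W'$ be its input vectors under $U,U'$.

The input $S$ of this copy can be reached only from block inputs whose $\ell$th entry is $S$. Hence $W$ and $W'$ agree outside $S_\ell$, and $\Pr[W\ne W']=\psi_{\ell-1}$. The index $C$ depends only on $\theta_{<\ell}$ and on the entries of $j$ other than $S_\ell$. So $S_\ell$ is uniform, independent of $(C,U)$, and independent of $(C,U')$. Conditionally on $C$, the triple $(S_\ell,W,W')$ is therefore a perturbation, and $\theta_\ell$ is uniform and independent of it. Lemma~\ref{lem:stage}, averaged over $C$, gives $\psi_\ell\le(1-1/q)\psi_{\ell-1}+\epsilon/r$. The claim follows by induction.
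\end{proof}

Let $\rho(q,d)$ be the infimum of $R_q(\cN)/\omega$ over all multicast networks of depth at most $d$.

\begin{theorem}\label{thm:depth}
For all integers $q\ge2$ and $d\ge0$,
\[
\rho(q,d)\le H_q\bigl((1-1/q)^{\lfloor d/2\rfloor+1}\bigr).
\]
If $q$ is a prime power, then $\rho(q,d)\ge(1-1/q)^d$, and this lower bound is achieved by scalar LNC.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:random}. The upper bound equals $1$ for $d\le1$, so let $r=\lfloor d/2\rfloor\ge1$ and take the block of Lemma~\ref{lem:tree}. Two conditionally independent, identically distributed symbols agree with probability at least $1/q$. Resampling therefore gives a perturbation with $\Pr[X\ne X']\le1-1/q$, and so
\[
\psi\le(1-1/q)^{r+1}+\epsilon
\]
for every code and every input distribution. For small $\epsilon$ the right side is below $1-1/q$. By \eqref{eq:resample} and Lemma~\ref{lem:shell},
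\[
\rho(q,d)\le\frac{\kappa-1}M+H_q\bigl((1-1/q)^{r+1}+\epsilon\bigr).
\]
Let $M\to\infty$, and then $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:depth}
For all $q\ge2$ and $d\ge0$ we have $\rho(q,d)\le(3+d/q)\,e^{-d/(2q)}$. Moreover, fix $0<\rho_0<1$, and let $q^*(d)$ be the least $q$ with $\rho(q,d)\ge\rho_0$. Then, as $d\to\infty$,
\[
\Bigl(\frac12-o(1)\Bigr)\frac d{\ln(1/\rho_0)}\le q^*(d)\le(1+o(1))\frac d{\ln(1/\rho_0)} .
\]
\end{corollary}

\begin{proof}
We have $(1-1/q)^{\lfloor d/2\rfloor+1}\le e^{-d/(2q)}$, and $x\log(2e/x)$ increases on $(0,1]$. So the first claim follows from \eqref{eq:Hq}. It implies that $q^*(d)\to\infty$. By \eqref{eq:Hq} again, $\rho_0\le e^{-d/(2q^*)}+1/\log q^*$, which gives the lower bound on $q^*$. The upper bound follows from Proposition~\ref{prop:random}, because the ratio of consecutive primes tends to one.
\end{proof}

\section{Throughput Loss in Terms of the Number of Receivers}

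The networks of Section III have very many receivers, because the number of inputs of the block grows exponentially with its depth. We now use a block in which a fixed small graph is repeated on a lattice, and the number of classes grows only linearly with the number of layers.

\subsection{A Lattice Block}

A \emph{gadget} $\Gamma$ is an acyclic graph of unit nodes, together with a probability distribution on a finite set $\cK$ of \emph{types}. Each type has an \emph{entry} node and an \emph{exit} node, and there is a path from the entry to the exit.

Let $D\ge1$ and $m\ge2$, and let $e_1,\dots,e_D$ be the unit vectors of $\mathbb Z_m^D$. A \emph{site} is a pair $(\ell,x)\in[m]\times\mathbb Z_m^D$. For $x\in\mathbb Z_m^D$ and $i\in[D]$, the \emph{line} $\pi=(x,i)$ is the sequence of sites
\[
(\ell,\;x+(\ell-1)e_i),\qquad \ell=1,\dots,m .
\]
There are $P=Dm^D$ lines and $mP/D$ sites. Suppose that a type $\chi(\pi,\nu)$ is given for every line $\pi$ and every site $\nu\in\pi$. The \emph{lattice block} is then built as follows.
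\begin{itemize}
\item Place a copy of $\Gamma$ at every site.
\item Give every line $\pi$ its own input, and link it to the entry of the type of $\pi$ at its first site.
\item For consecutive sites $\nu,\nu'$ of $\pi$, link the exit of $\chi(\pi,\nu)$ at $\nu$ to the entry of $\chi(\pi,\nu')$ at $\nu'$.
\item Let the output of $\pi$ be the exit of its type at its last site. There is only one label.
\end{itemize}
The links created in the second and third steps are the \emph{links of $\pi$}. The class of the line $(x,i)$ is $(i,x_i)$. So there are $\kappa=Dm$ classes, each of size $m^{D-1}$. The next lemma shows in particular that we have defined a block.

\begin{lemma}\label{lem:isolate}
Let $\pi$ and $\pi'$ be lines of the same class. If a path leads from the input of $\pi'$ to a node at a site of $\pi$, then $\pi'=\pi$, and the path enters sites only by links of $\pi$.
\end{lemma}

\begin{proof}
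Write $\pi=(x,i)$ and $\pi'=(x',i)$, with $x_i=x'_i$. The path moves from the site $(1,x')$ to a site $(\ell,x+(\ell-1)e_i)$ in $\ell-1$ steps, each of which adds a unit vector. The number of steps that add $e_i$ is congruent to $\ell-1$ modulo $m$, and lies between $0$ and $\ell-1<m$. Hence every step adds $e_i$, and $x'=x$. Only one line of direction $i$ passes through a given site, so all the steps use links of $\pi$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $\delta>0$ and $0<\eta<1$. Let $\cF$ be a finite nonempty family of functions $\varphi:\cK\to[0,\infty)$, each with mean at most $e^{-\delta}$. Suppose that
\[
m\ge\frac2\delta\ln\frac e\eta,\qquad D>\frac{2\ln|\cF|}{\delta\eta}.
\]
Then the types can be chosen so that, for every assignment of functions $\varphi_\nu\in\cF$ to the sites, at most $\eta P$ lines $\pi$ satisfy
\begin{equation}\label{eq:good}
\prod_{\nu\in\pi}\varphi_\nu(\chi(\pi,\nu))\ge1 .
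\end{equation}
\end{lemma}

\begin{proof}
Draw all types independently from the distribution of the gadget, and fix an assignment $(\varphi_\nu)$. By Markov's inequality, each line satisfies \eqref{eq:good} with probability at most $e^{-\delta m}$, independently of the other lines. With $g=\lceil\eta P\rceil$, the probability that at least $g$ lines do so is at most
\[
\binom Pg e^{-\delta mg}\le\Bigl(\frac e\eta e^{-\delta m}\Bigr)^g\le e^{-\delta m\eta P/2}.
\]
There are $|\cF|^{mP/D}<e^{\delta m\eta P/2}$ assignments, so the union bound completes the proof.
\end{proof}

\subsection{Arbitrary Codes over a Fixed Alphabet}

Fix $q$. Take a block from Lemma~\ref{lem:tree} with
\begin{equation}\label{eq:choice}
(1-1/q)^r+\epsilon\le\frac1{2q}.
\end{equation}
Regard it as a gadget $\Gamma_q$ with uniformly distributed types $\chi=(j,\theta)$, where the entry is $j$ and the exit is $z(j,\theta)$. The number $K=|J||\Theta|$ of types depends only on $q$. The next lemma, proved in Appendix B, says that the changes which pass through $\Gamma_q$ cannot be spread evenly over the types.

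\begin{lemma}\label{lem:bias}
Fix a code on $\Gamma_q$ over an alphabet $A$ of size $q$. Let $(\chi,U,U')$ be a random element of $\cK\times A^J\times A^J$ with the same law as $(\chi,U',U)$. Suppose that, with probability one, $U$ and $U'$ agree outside the entry of $\chi$ and produce different symbols at its exit. Then there are sets $T(u)\subseteq\cK$, $u\in A^J$, such that
\[
\E\Bigl[\one\{\chi\in T(U)\}-\frac{|T(U)|}K\Bigr]\ge\frac14 .
\]
\end{lemma}

\begin{theorem}\label{thm:receivers}
For every $q\ge2$ there is a constant $C_q$ with the following property. For every $N\ge2$ there is a multicast network $\cN$ with $N$ receivers such that
\[
R_{q'}(\cN)\le C_q\frac{\log N}{\sqrt N}\,\omega\qquad\text{for all }2\le q'\le q .
\]
\end{theorem}

\begin{proof}
We may assume that $N$ is large in terms of $q$. Put $\eta=N^{-1/2}$. For $T\subseteq\cK$ let
\[
\varphi_T(\chi)=\exp\Bigl(\frac12\Bigl(\one\{\chi\in T\}-\frac{|T|}K-\frac18\Bigr)\Bigr).
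\]
By Hoeffding's lemma, $\varphi_T$ has mean at most $e^{1/32-1/16}=e^{-1/32}$. Apply Lemma~\ref{lem:types} to $\Gamma_q$ and these $2^K$ functions, with $m=\lceil64\ln(e/\eta)\rceil$ and $D=\lceil64K/\eta\rceil$. We claim that the resulting block satisfies
\begin{equation}\label{eq:psi}
\psi\le8\eta
\end{equation}
for every code over an alphabet of size at most $q$ and every input distribution.

We may enlarge the alphabet to size $q$, extending the functions arbitrarily. Let $\pi$ be a uniform line independent of $X$, and obtain $X'$ by resampling the class of $\pi$. Let $\cE$ be the event that the output of $\pi$ changes, and assume that $\psi=\Pr[\cE]>0$. For a site $\nu$, let $U_\nu$ and $U'_\nu$ be the vectors of symbols at the entry nodes of $\nu$ under $X$ and $X'$.

Let $\nu\in\pi$. By Lemma~\ref{lem:isolate}, the link of $\pi$ is the only link into $\nu$ whose symbol can change. So $U_\nu$ and $U'_\nu$ agree outside the entry of $\chi(\pi,\nu)$. On $\cE$, the symbol at the exit of $\chi(\pi,\nu)$ must change, since otherwise nothing would change at the later sites of $\pi$. Also, $X$ and $X'$ are exchangeable given $\pi$, and $\cE$ is symmetric in them.

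Consequently, conditionally on $\cE\cap\{\nu\in\pi\}$, the triple $(\chi(\pi,\nu),U_\nu,U'_\nu)$ satisfies the hypotheses of Lemma~\ref{lem:bias}. Let $T_\nu(u)$ be the sets it provides. If the conditioning event has probability zero, take them empty. Define
\[
b(\pi,X)=\frac1m\sum_{\nu\in\pi}\Bigl(\one\{\chi(\pi,\nu)\in T_\nu(U_\nu)\}-\frac{|T_\nu(U_\nu)|}K\Bigr).
\]
Since $\sum_\nu\Pr[\nu\in\pi\mid\cE]=m$, we have $\E[b\mid\cE]\ge1/4$. As $b\le1$, it follows that $\Pr[b\ge1/8\mid\cE]\ge1/8$.

On the other hand, fixing $X$ fixes all the sets $T_\nu(U_\nu)$. The inequality $b\ge1/8$ is then exactly \eqref{eq:good} for the corresponding functions. The line $\pi$ is uniform and independent of $X$, so Lemma~\ref{lem:types} gives $\Pr[b\ge1/8]\le\eta$. Hence $\psi/8\le\eta$, which proves \eqref{eq:psi}.

By \eqref{eq:Hq}, \eqref{eq:resample} and \eqref{eq:psi}, we have $\lambda=O(\eta\log(1/\eta))$ for every alphabet of size at most $q$. Moreover, $\kappa=Dm=O(K\sqrt N\log N)$, which is at most $N$. Algorithm~\ref{alg} with $M=N$ and Lemma~\ref{lem:shell} give the theorem.
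\end{proof}

\subsection{Vector LNC Versus Scalar LNC}

Against scalar linear codes a much smaller gadget is available. It gives a polynomial dependence on the field size, and vector codes pass through it with little loss.

\begin{theorem}\label{thm:gap}
There is an absolute constant $C$ such that, for all integers $q,N\ge2$, some multicast network $\cN$ with $N$ receivers has the following properties.
\begin{enumerate}
\item For every prime power $q'\le q$,
\[
R^{\rm sc}_{q'}(\cN)\le Cq^{3/2}\frac{\log N}{\sqrt N}\,\omega .
\]
\item Over every field $\GF(p)$, a vector linear code of dimension $2$ achieves rate $\omega/2$.
\item If $0\le g<L$ and $p^{L(g+1)}\ge2q+1$, a vector linear code of dimension $L$ over $\GF(p)$ achieves rate $(1-g/L)\omega$.
\end{enumerate}
The codes in 2) and 3) need only one use of the network and make no errors.
\end{theorem}

\begin{proof}
Put $\eta=q^{3/2}\log N/\sqrt N$. We may assume that $\eta$ is below a small absolute constant. Otherwise 1) is trivial for large $C$, and a network with $\omega=1$ will do. In particular, $q\le N$.

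Let $n=2q$. The gadget is a ladder with nodes $u_1,\dots,u_n,v_1,\dots,v_n$. It has \emph{rails} $u_l\to u_{l+1}$ and $v_l\to v_{l+1}$, and \emph{rungs} $u_l\to v_l$. The \emph{upper} type has entry $u_1$ and exit $u_n$, and the \emph{lower} type has entry $v_1$ and exit $v_n$. Each has probability $1/3$. For $1\le i\le j\le n$, the \emph{cross} type $(i,j)$ has entry $u_i$ and exit $v_j$. The cross types share the remaining probability equally.

Given linear coefficients on the ladder, the \emph{gain} of a type is the sum, over all paths in the ladder from its entry to its exit, of the product of the coefficients along the path.

\emph{Scalar codes.} We claim that, over any field of size at most $q$, a random type has gain zero with probability at least $1/(6q)$. This is clear if some rail has coefficient zero. Otherwise let $A_l$ and $B_l$ be the products of the rail coefficients from $u_1$ to $u_l$ and from $v_1$ to $v_l$. Let $c_l$ be the coefficient of rung $l$, and put $s_j=\sum_{l\le j}A_lc_l/B_l$ for $0\le j\le n$. The gain of the cross type $(i,j)$ is
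\[
\frac{B_j}{A_i}\,(s_j-s_{i-1}).
\]
By the Cauchy--Schwarz inequality, the fraction of equal pairs among $s_0,\dots,s_n$ is at least $\bigl((n+1)/q-1\bigr)/n\ge1/(2q)$. This proves the claim.

For each field of size at most $q$ and each choice of the $3n-2$ coefficients, take the indicator function of the types with nonzero gain. These functions form a family $\cF$ with $|\cF|\le q^{6q}$, and each has mean at most $e^{-\delta}$ with $\delta=1/(6q)$. Lemma~\ref{lem:types} applies with $m=O(q\log N)$ and $D=O(q^2\log N/\eta)$. Then
\[
\kappa=Dm=O(q^3\log^2N/\eta)=O(\eta N),
\]
so $\kappa\le N$. Let $\cN$ be given by Algorithm~\ref{alg} with $M=N$.

Consider a scalar linear code on the block. By Lemma~\ref{lem:isolate}, the output of a line depends on no other input of its class. The coefficient of its own input is the product of its gains and of the coefficients on its links. By Lemma~\ref{lem:types}, this coefficient is nonzero for at most $\eta P$ lines. Every other line has conditional entropy zero. Hence $\lambda\le\eta$, and 1) follows from Lemma~\ref{lem:shell}.

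\emph{Vector codes.} Symbols are now row vectors. Suppose that $L\times L$ matrices can be placed on the ladder so that every type $\chi$ has a gain $G_\chi$ of rank at least $L'$. Choose matrices $E_\chi$ and $F_\chi$, of sizes $L'\times L$ and $L\times L'$, with $E_\chi G_\chi F_\chi=I$.

Let each source edge carry $L'$ message symbols, and use the same ladder matrices at every site. On the first link of a line, apply $E_\chi$, where $\chi$ is its first type. On a link of a line from type $\chi$ to type $\chi'$, apply $F_\chi E_{\chi'}$. Let the receiver apply $F_\chi$ for the last type $\chi$. By Lemma~\ref{lem:isolate}, the receiver obtains the input of the line plus a linear function of inputs from other classes. It receives those inputs directly, so it can subtract them. It therefore recovers all $L'\omega$ message symbols, and the rate is $(L'/L)\omega$.

For 2), put $I$ on the upper rails, $\operatorname{diag}(0,1)$ on the lower rails and $\operatorname{diag}(1,0)$ on the rungs. The upper, lower and cross gains are $I$, $\operatorname{diag}(0,1)$ and $\operatorname{diag}(1,0)$. So we may take $L'=1$.

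For 3), recall that there are $p^{L(g+1)}$ matrices of size $L\times L$ over $\GF(p)$ whose pairwise differences have rank at least $L-g$ \cite{Delsarte,Gabidulin}. (Such rank-metric codes are also the basis of the vector solutions in \cite{EW}.) Choose distinct members $C_0,\dots,C_n$ of this set. Put $I$ on all rails and $C_l-C_{l-1}$ on rung $l$. The cross type $(i,j)$ has gain $C_j-C_{i-1}$, so we may take $L'=L-g$.
\end{proof}

\begin{corollary}\label{cor:gap}
Fix $0<\epsilon<1$. For all large $N$ there is a multicast network with $N$ receivers on which a binary vector linear code of dimension $O(\sqrt{\log N/\epsilon})$ achieves rate at least $(1-\epsilon)\omega$, while scalar LNC over every field of size at most $N^{1/4}$ has throughput $O(N^{-1/8}\log N)\,\omega$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:gap}, take $q=\lfloor N^{1/4}\rfloor$, $p=2$, $L=\lceil\sqrt{\log(2q+1)/\epsilon}\,\rceil$ and $g=\lfloor\epsilon L\rfloor$. Then $L(g+1)\ge\epsilon L^2\ge\log(2q+1)$.
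\end{proof}

\section{Summary}

A small alphabet can cost almost all of the multicast capacity. At depth $d$, the alphabet needed to guarantee any fixed fraction of capacity has size $\Theta(d)$. In the worst case, vector and nonlinear codes reduce this size by at most a factor $2+o(1)$ relative to random scalar LNC. With $N$ receivers, a fixed alphabet can lose a factor $\Omega(\sqrt N/\log N)$. On suitable networks the same factor separates vector from scalar LNC, so the gap in solvability found in \cite{Sun} has a counterpart in throughput that grows polynomially with $N$.

Several points remain open. We have not closed the factor two in Corollary~\ref{cor:depth}. We do not know whether the exponent $1/2$ in Theorem~\ref{thm:receivers} is optimal; serving $q$ receivers at a time guarantees the fraction $q/N$ for prime powers $q\le N$. The constant $C_q$ in that theorem is very large, and we obtained a polynomial dependence on $q$ only for scalar linear codes. Finally, our networks are very large, and our upper bounds do not cover relays that keep a state from one use to the next, as in convolutional network codes.

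\appendix

\subsection{Proof of Lemma~\ref{lem:stage}}

Fix $k\ge2/\epsilon$. Below, $o(1)$ refers to $n\to\infty$ with $q$ and $k$ fixed, and is uniform over all codes and perturbations. The symbol $\|\cdot\|$ denotes total variation distance.

Let $y_i$ and $y'_i$ be the symbols at the middle node $i$ under $W$ and $W'$. Put
\[
\sigma_i=\one\{i\in S\},\qquad V_i=(\sigma_i,y_i,y'_i),\qquad E=\one\{W\ne W'\}.
\]
Note that $y_i=y'_i$ when $\sigma_i=0$. For $\tau\in[n]^k$, write $V_\tau=(V_{\tau_1},\dots,V_{\tau_k})$, and define $\sigma_\tau,y_\tau,y'_\tau$ in the same way. Let $f_\tau:A^k\to A$ be the function at the output $\tau$. The notation $\E_\tau$ refers to a uniform $\tau\in[n]^k$, independent of everything else.

\emph{Step 1: making the middle nodes nearly independent.} We find a function $\Xi$ of $(S,W,W')$ that determines $E$, has entropy $o(n)$, and satisfies
\begin{equation}\label{eq:indep}
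\E_\tau\E_\Xi\Bigl\|\law(V_\tau\mid\Xi)-\bigotimes_{l=1}^k\law(V_{\tau_l}\mid\Xi)\Bigr\|=o(1).
\end{equation}
This is correlation rounding \cite{BRS,RT}. Let $i_1,i_2,\dots$ be independent uniform elements of $[n]$, and put
\[
h_b=\E_{i_1,\dots,i_{b+1}}H(V_{i_{b+1}}\mid E,V_{i_1},\dots,V_{i_b}).
\]
The sequence $h_b$ is nonincreasing and lies in $[0,\log(2q^2)]$. With $B=\lfloor\sqrt n\rfloor$, some $b\in\{0,k,\dots,(B-1)k\}$ therefore satisfies $h_b-h_{b+k}\le\log(2q^2)/B$. Let $\Xi=(E,V_{i_1},\dots,V_{i_b})$. By the chain rule, the average over $i_1,\dots,i_b$ of
\[
\E_\tau\Bigl[\sum_{l=1}^kH(V_{\tau_l}\mid\Xi)-H(V_\tau\mid\Xi)\Bigr]
\]
equals $\sum_{l=0}^{k-1}(h_b-h_{b+l})\le k\log(2q^2)/B$. Fix $i_1,\dots,i_b$ for which the displayed quantity is at most this bound. That quantity is the average relative entropy between the two laws in \eqref{eq:indep}, so Pinsker's inequality gives \eqref{eq:indep}. Also, $H(\Xi)\le1+kB\log(2q^2)=o(n)$.

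\emph{Step 2: old and new symbols have nearly the same law.} Since $S$ is uniform on $\cS$ and independent of $W$,
\[
\sum_{i=1}^nH(\sigma_i\mid W,\Xi)\ge H(S\mid W,\Xi)\ge\log\binom n{n/2}-H(\Xi)=n-o(n).
\]
As $y_i$ is a function of $W$, the average over $i$ of $1-H(\sigma_i\mid y_i,\Xi)$ is $o(1)$. This quantity is the expected relative entropy of $\law(\sigma_i,y_i\mid\Xi)$ with respect to the product of a fair bit and $\law(y_i\mid\Xi)$. By Pinsker's inequality, these two laws are at distance $o(1)$ on average over $i$ and $\Xi$. The same holds for $y'_i$, because $S$ is also independent of $W'$.

For each value of $\Xi$, define
\begin{align*}
\Lambda_i&=\law(y_i\mid\Xi,\sigma_i=0)=\law(y'_i\mid\Xi,\sigma_i=0),\\
\Pi_i&=\law\bigl((y_i,y'_i)\mid\Xi,\sigma_i=1\bigr),
\end{align*}
choosing them arbitrarily if the conditioning event is null. Let $\Pi_i^1$ and $\Pi_i^2$ be the marginals of $\Pi_i$, and put
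\[
\gamma_i=\bigl|\Pr[\sigma_i=1\mid\Xi]-\tfrac12\bigr|+\|\Pi_i^1-\Lambda_i\|+\|\Pi_i^2-\Lambda_i\|.
\]
Suppose that the law of a pair $(\sigma,y)$ is within $\gamma$ of the product of a fair bit and $\law(y)$. Then $\sigma$ is within $\gamma$ of being fair, and the two conditional laws of $y$ are within $O(\gamma)$ of each other. Applying this to $y_i$ and to $y'_i$ gives
\begin{equation}\label{eq:gamma}
\frac1n\sum_{i=1}^n\E_\Xi\,\gamma_i=o(1).
\end{equation}

\emph{Step 3: passing to a product law.} Let $I=(\alpha,\beta]$ be the random interval in the label, and let $\one_I\in\{0,1\}^k$ be its indicator vector. Put
\[
\Delta_\tau=\{(y,y')\in A^k\times A^k:f_\tau(y)\ne f_\tau(y')\}.
\]
Given $S$ and $I$, the output $\tau(S,\theta)$ equals each $\tau$ with $\sigma_\tau=\one_I$ with probability $(2/n)^k$. So the probability to be bounded is
\[
\psi=2^k\,\E_I\E_\tau\Pr\bigl[\sigma_\tau=\one_I,\ (y_\tau,y'_\tau)\in\Delta_\tau\bigr].
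\]
The event on the right forces $E=1$, and $E$ is determined by $\Xi$.

Given $\Xi$, let $Q_{\tau,I}$ be the following law on $A^k\times A^k$. The $k$ coordinate pairs are independent. For $l\in I$, the $l$th pair has law $\Pi_{\tau_l}$. For $l\notin I$, it is $(y,y)$ with $y$ drawn from $\Lambda_{\tau_l}$. This is the conditional law of $(y_\tau,y'_\tau)$ given $\sigma_\tau=\one_I$ under the product law in \eqref{eq:indep}. Under that product law, the event $\sigma_\tau=\one_I$ has probability within $\sum_l\gamma_{\tau_l}$ of $2^{-k}$. Since $k$ is fixed, \eqref{eq:indep} and \eqref{eq:gamma} give
\begin{equation}\label{eq:product}
\psi=\E_\tau\E_\Xi\bigl[E\cdot\E_I\,Q_{\tau,I}(\Delta_\tau)\bigr]+o(1).
\end{equation}

\emph{Step 4: hybrids.} Fix $\tau$ and $\Xi$. Draw independent pairs $(\xi_l,\xi'_l)$ from $\Pi_{\tau_l}$, $l\in[k]$, and form the $k+1$ vectors
\[
\zeta^\alpha=(\xi'_1,\dots,\xi'_\alpha,\xi_{\alpha+1},\dots,\xi_k),\qquad0\le\alpha\le k .
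\]
For $\alpha<\beta$, the coordinate pairs of $(\zeta^\alpha,\zeta^\beta)$ are independent. For $\alpha<l\le\beta$, the $l$th pair has law $\Pi_{\tau_l}$. Every other pair repeats one symbol, drawn from $\Pi^1_{\tau_l}$ or $\Pi^2_{\tau_l}$. Hence the law of $(\zeta^\alpha,\zeta^\beta)$ is within $\sum_l\gamma_{\tau_l}$ of $Q_{\tau,(\alpha,\beta]}$.

The $k+1$ symbols $f_\tau(\zeta^0),\dots,f_\tau(\zeta^k)$ lie in a set of size $q$. By the Cauchy--Schwarz inequality, the fraction of pairs $\alpha<\beta$ for which they coincide is at least
\[
\frac{(k+1)/q-1}k\ge\frac1q-\frac1k .
\]
It follows that
\[
\E_I\,Q_{\tau,I}(\Delta_\tau)\le1-\frac1q+\frac1k+\sum_{l=1}^k\gamma_{\tau_l}.
\]
Substituting this into \eqref{eq:product} and using \eqref{eq:gamma}, we obtain
\[
\psi\le(1-1/q)\Pr[W\ne W']+1/k+o(1).
\]
The lemma follows on taking $n$ large.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:bias}}

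Let $w(\chi,u,u')$ be the probability mass function of the triple, and put $w(\chi,u)=\sum_{u'}w(\chi,u,u')$. Let $\mu$ be the common law of $U$ and $U'$. Define $T(u)=\{\chi:w(\chi,u)>\mu(u)/K\}$. The expectation in the lemma then equals
\[
\gamma=\sum_{\chi,u}\bigl(w(\chi,u)-\mu(u)/K\bigr)^+ .
\]
For nonnegative numbers $x_i$ and $c$, we have $\sum_i(x_i-c)^+\le(\sum_ix_i-c)^+$. Therefore
\[
\sum_{\chi,u,u'}\bigl(w(\chi,u,u')-\mu(u)/K\bigr)^+\le\gamma .
\]
By symmetry, the same holds with $\mu(u')$ in place of $\mu(u)$. Hence
\begin{equation}\label{eq:trim}
\sum_{(\chi,u,u'):\,w(\chi,u,u')>0}\frac{\min\{\mu(u),\mu(u')\}}K\ge1-2\gamma .
\end{equation}

We compare $w$ with one step of the Metropolis chain for $\mu$. Draw $\tilde U$ from $\mu$, and independently draw a uniform type $(j,\theta)$. Form $u^*$ by replacing coordinate $j$ of $\tilde U$ with a uniform symbol. Put $\tilde U'=u^*$ with probability $\min\{1,\mu(u^*)/\mu(\tilde U)\}$, and put $\tilde U'=\tilde U$ otherwise.

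If $u$ and $u'$ differ exactly in coordinate $j$, the outcome $((j,\theta),u,u')$ has probability $\min\{\mu(u),\mu(u')\}/(qK)$. This is symmetric in $u$ and $u'$, so $\tilde U'$ has law $\mu$ for each $j$. Thus $(j,\tilde U,\tilde U')$ is a perturbation, and $\theta$ is independent of it.

Every triple in the sum \eqref{eq:trim} is an outcome of this kind, with different symbols at the exit. So the exit symbols under $\tilde U$ and $\tilde U'$ differ with probability at least $(1-2\gamma)/q$. By Lemma~\ref{lem:tree} and \eqref{eq:choice}, that probability is at most $1/(2q)$. Hence $\gamma\ge1/4$.\hfill$\blacksquare$

\end{document}
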